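\documentclass[preprint,secnumarabic,amsfonts,amsmath,amssymb]{revtex4}

\begin{document}

\title{\bf Near-Earth constraints on scalar tensor theory with tachyonic potential}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We constrain the coupling $F(\phi)R$ of tachyon dark energy to curvature. The tachyon term can carry only a limited flux, so a weak coupling does not imply a weak fifth force. We prove a lower bound on the force around a body, for general slowly varying coupling and potential, without linearization, symmetry or stationarity. With the geodetic precession measured by Gravity Probe B it gives $|F'/F|<10^{-8}H_0$. This limit assumes that near the Earth the potential does not exceed the critical density and the Lorentz factor of the field does not exceed two. The second condition holds for the quasi-static dark energy profiles used in local tests. The limit is seven orders of magnitude below the supernova best fits, and at least four below those from Cassini and lunar laser ranging. With an exponential coupling, the model then has no observable phantom epoch.
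\end{abstract}

\maketitle

\section{Introduction}

Supernova distances and baryon acoustic oscillations now hint that dark energy (DE) evolves, and that its equation of state (EoS) parameter was once below $-1$ \cite{DESI}. A minimally coupled tachyon cannot behave in this way \cite{Ganguly}, whereas a scalar coupled to curvature can \cite{Argudo}. Farajollahi, Salehi and Shahabi \cite{FSS} studied a tachyon with potential $V(\phi)$, coupled to curvature and matter through a function $F(\phi)$. They fitted exponential and power law functions to 557 supernovae and favored the exponential ones. Their two best fits have present couplings $|F'/F|=0.25H_0$ and $3.8H_0$.

Local tests are more restrictive. Devi, Panda and Sen \cite{Devi} computed the post-Newtonian parameter $\gamma$ of a nonminimally coupled tachyon by linearizing the field equation. For a light field with the DE density, their formula and the Cassini measurement \cite{Cassini} give $|F'/F|<7\times10^{-3}H_0$. Lunar laser ranging \cite{LLR} gives $|F'/F|<3.4\times10^{-4}H_0/|\dot\phi|$. These two experiments remain the standard local tests of scalar tensor DE \cite{Argudo,Adam}.

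Linearization is not reliable for this field. A square root kinetic term of the opposite sign screens the fifth force \cite{Burrage}, but subluminal kinetic terms enhance it. This anti-screening was studied by Hertzberg, Litterer and Shah \cite{Hertzberg}, for a family of power laws with the square root as its limiting member, and by Bo\v{s}kovi\'c and Barausse \cite{Boskovic}. It is also known that a bounded flux can obstruct static solutions, both in K-mouflage \cite{Brax} and in the theory of capillary surfaces \cite{Concus}. Static profiles do not settle the present problem, however. The functions $F$ and $V$ vary across the profile, and we will see that a weakly coupled tachyon cannot reach its static profile in a star within the age of the universe.

In this paper we derive an inequality for the fifth force that avoids both difficulties. It uses the nonlinear, time dependent field equation only where the field is close to its exterior value, and it requires no knowledge of the solution deeper in the body. The inequality, and the limit that follows when it is applied to the Earth, are the new results.

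Sec.~2 presents the model. In Sec.~3 we prove the inequality and compare it with Gravity Probe B. In Sec.~4 we relate the local field to the cosmological one and bound the EoS parameter. Sec.~5 summarizes the results and their limitations.

\section{The model}

With $c=1$ and signature $(-+++)$, the action is
\begin{equation}\label{action}
S=\int d^4x\sqrt{-g}\left[F(\phi)R-V(\phi)\sqrt{1+g^{ij}\partial_i\phi\,\partial_j\phi}\right]+S_m\!\left[(F/F_*)^{2k}g_{ij}\right],
\end{equation}
where $F,V>0$ and $F_*$ is the present value of $F$ near the Earth. Particle masses scale as $F^k$. We treat three cases together. The case $k=0$ is that of Ref.~\cite{Devi}. The case $k=1$ is the term $FL_m$ of Ref.~\cite{FSS} for point particles. The case $k=-1$ gives the dust scaling used in the dynamical system of Ref.~\cite{FSS}, where the gravitating density is proportional to $(1+z)^3/F$.

We pass to the Einstein frame $\tilde g_{ij}=e^{\psi}g_{ij}$, with $\psi=\ln(F/F_*)$ and $G=1/(16\pi F_*)$, and define
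\begin{equation}
\kappa=k-\tfrac12,\qquad b=\tfrac43\kappa^2,\qquad u=\kappa\psi,\qquad d\theta=\pm e^{\psi/2}d\phi,\qquad U=e^{-2\psi}V .
\end{equation}
Thus $b=1/3$ for $k=0,1$, and $b=3$ for $k=-1$. The action becomes
\begin{equation}\label{einstein}
S=\int d^4x\sqrt{-\tilde g}\left[\frac{\tilde R}{16\pi G}-\frac{(\partial u)^2}{8\pi Gb}-U(\theta)W\right]+S_m[e^{2u}\tilde g_{ij}],
\qquad W=\sqrt{1+(\partial\theta)^2}.
\end{equation}
A slow test body feels the extra acceleration $-\nabla u$.

A prime denotes the derivative with respect to the argument, which is $\phi$ for $F$ and $V$, and $\theta$ for the Einstein frame functions. We choose the sign of $\theta$ so that $u'>0$, and put
\begin{equation}
\mu=u'(\theta),\qquad A=4\pi GU,\qquad a=\frac{A}{\mu}.
\end{equation}
The quantity $a$ is an acceleration. At $F=F_*$ we have
\begin{equation}\label{dictionary}
\mu=\left|\kappa\frac{F'}{F}\right|,\qquad A=\frac32\Omega_VH_0^2,\qquad \Omega_V\equiv\frac{V}{6FH_0^2}.
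\end{equation}
Varying $\theta$ and using $(\partial\theta)^2-W^2=-1$, we obtain the exact equation
\begin{equation}\label{field}
\frac1b\Box u+a\left[\nabla_i\left(\frac{\partial^i\theta}{W}\right)-\frac{U'}{UW}\right]=4\pi G\rho ,
\end{equation}
where $-\rho$ is the trace of the matter stress tensor.

We will need the logarithmic slopes of $U$, $\mu$ and $a$. For the two families of Ref.~\cite{FSS} they are as follows, with respect to $\phi$.

{\bf Exponential functions: $F\propto e^{\alpha\phi}$ and $V\propto e^{\beta\phi}$}

The slopes are $\beta-2\alpha$, $-\alpha/2$ and $\beta-3\alpha/2$. The best fit is $\alpha=-0.23$, $\beta=1.17$, in units where $H_0=0.91$. It has $|F'/F|=0.25H_0$, $\Omega_V=0.92$ and slopes smaller than $2H_0$.

{\bf Power law functions: $F\propto\phi^{\alpha}$ and $V\propto\phi^{\beta}$}

The slopes are $(\beta-2\alpha)/\phi$, $-(1+\alpha/2)/\phi$ and $(\beta+1-3\alpha/2)/\phi$. The best fit is $\alpha=-2.97$, $\beta=-1.82$, and its initial conditions give $\phi=0.85$ in the same units. It has $|F'/F|=3.8H_0$, $\Omega_V=0.17$ and slopes smaller than $6H_0$.

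{\bf A spherical solution}

The mechanism is easiest to see in flat space with constant $U$ and $\mu$. Put $\theta=qt+\chi(r)$, with $c_s^2=1-q^2>0$. Let $g_N=GM(r)/r^2$ be the Newtonian acceleration and $f=\mu\chi'$ the extra one. Equation (\ref{field}) integrates to
\begin{equation}\label{sphere}
\frac fb+as=g_N,\qquad s=\frac{\chi'}{\sqrt{c_s^2+\chi'^2}} .
\end{equation}
The left side increases from zero to infinity with $\chi'$, so there is exactly one solution. For $\chi'\ll c_s$ it is
\begin{equation}\label{linear}
\frac{f}{g_N}=\left(\frac1b+\frac{A}{c_s\mu^2}\right)^{-1}.
\end{equation}
For $k=q=0$ this is the massless result of Ref.~\cite{Devi}, and it tends to zero as $\mu^2$.

The exact solution has $s<1$, and therefore
\begin{equation}\label{threshold}
b(g_N-a)<f<bg_N .
\end{equation}
Wherever $g_N\gg a$, the force has its full strength $bg_N$, however small $\mu$ may be. For $k=0$ this is Brans--Dicke gravity with $\omega=0$. For DE, $a\sim H_0^2/\mu$, while on the Earth $g_N\sim10^{10}H_0$. Very small couplings are therefore within reach.

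\section{Observational bound by using geodetic precession}

{\bf A lower bound on the fifth force}

We now allow general $F$ and $V$ and drop both symmetry and stationarity. Consider a ball $B$ of radius $r$ during a time $0\le t\le T$, and let $\Sigma=\partial B\times[0,T]$. We take the Einstein frame metric to be flat in this region, which is the usual weak field approximation. The scalar equation is kept in full.

Let $\theta$ be continuous, let $\theta_1$ be its minimum on $\Sigma$, and fix a length $\ell>0$. We call the set where $\theta\ge\theta_1-\ell$ the \emph{layer}. We require $\theta$ to be a $C^2$ solution of (\ref{field}), with $W>0$, only on a neighborhood of the layer. We make three assumptions.
\begin{itemize}
\item[(i)] At each time $\rho\ge\rho_0\ge0$, where $\rho_0$ is the density of a body inside $B$ with mass $M$ and Newtonian self energy $-E$.
\item[(ii)] For $|\theta-\theta_1|\le\ell$ we have $\mu>0$, and $|U'/U|$, $|\mu'/\mu|$ and $|a'/a|$ are at most $1/(10\ell)$.
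\item[(iii)] $\theta\le\theta_1+\ell$ throughout the region.
\end{itemize}
Matter pulls $\theta$ downwards, so (iii) does not limit its response to the body. For the solution (\ref{sphere}), (iii) holds as soon as $T\le\ell$.

Define the largest Lorentz factor of the field in the layer,
\begin{equation}\label{Gamma}
\Gamma=\max_{\rm layer}\frac{\sqrt{1+|\nabla\theta|^2}}{W}
=\max_{\rm layer}\left(1-\frac{\dot\theta^2}{1+|\nabla\theta|^2}\right)^{-1/2}.
\end{equation}
Let $f$ be the positive part of $\partial_ru$, averaged over $\partial B$ and over time with the normalized weight $\tau(t)=(2/T)\sin^2(\pi t/T)$. Write $\mu_1=\mu(\theta_1)$, $a_1=a(\theta_1)$ and
\begin{equation}
g_N=\frac{GM}{r^2},\qquad h=\frac{2E}{M}-\frac{GM}{r},\qquad \lambda=e^{1/10}.
\end{equation}

\emph{Under assumptions (i)--(iii),}
\begin{equation}\label{main}
\frac{\lambda f}{b}+\lambda^2\Gamma a_1+{\cal R}\ \ge\ \frac{g_N}{1+\lambda b\Gamma^2h/(\mu_1\ell)},
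\end{equation}
\emph{where}
\begin{equation}\label{remainder}
{\cal R}=\frac{r}{2\ell}\left(\frac{\mu_1}{b}+\Gamma a_1\right)+\frac{2r\Gamma a_1}{T}+\frac{17\mu_1\ell r}{bT^2}.
\end{equation}

{\bf Proof}

\emph{Step 1: a weight.} Define
\begin{equation}
y=\min\left\{1,\max\left\{0,1+\frac{\theta-\theta_1}{\ell}\right\}\right\},\qquad
\xi=\begin{cases}y,&\theta\le\theta_1,\\ e^{(\theta-\theta_1)/(10\ell)},&\theta\ge\theta_1 .\end{cases}
\end{equation}
Both functions vanish outside the layer, and $y=1$ on $\Sigma$. In the layer, (ii) and (iii) give
\begin{equation}\label{w1}
y\le\xi\le\lambda,\qquad 0\le\xi'\le\frac1\ell,\qquad a\le\lambda a_1,\qquad \frac{\mu_1}{\lambda}\le\mu\le\lambda\mu_1 .
\end{equation}
Below $\theta_1$ we have $(\xi a)'=a(1/\ell+ya'/a)$, which lies between $0.9a/\ell$ and $1.1a/\ell$. Above $\theta_1$ we have $(\xi a)'=\xi a[1/(10\ell)+a'/a]$, which lies between $0$ and $0.2\xi a/\ell$. Hence
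\begin{equation}\label{w2}
(\xi a)'\ge0,\qquad (\xi a)'+\xi a\left|\frac{U'}{U}\right|\le\frac{3a_1}{2\ell}.
\end{equation}
The definition (\ref{Gamma}), together with $\dot\theta^2<1+|\nabla\theta|^2$, gives
\begin{equation}\label{w3}
\frac1W,\ \frac{|\nabla\theta|}{W},\ \frac{|\dot\theta|}{W}\le\Gamma,\qquad
(\partial\theta)^2=W^2-1\ge\frac{|\nabla\theta|^2}{\Gamma^2}-1 .
\end{equation}

\emph{Step 2: a local inequality.} Let $J^i=\partial^iu/b+a\,\partial^i\theta/W$. The vector $\xi J^i$, extended by zero outside the layer, is Lipschitz continuous. By (\ref{field}), almost everywhere in the layer,
\begin{equation}
\partial_i(\xi J^i)=4\pi G\rho\,\xi+\frac{\xi aU'}{UW}+\left[\frac{\mu\xi'}{b}+\frac{(\xi a)'}{W}\right](\partial\theta)^2 .
\end{equation}
Both terms in the square bracket are nonnegative. For the first we use the last inequality of (\ref{w3}), and for the second we use $(\partial\theta)^2/W\ge-\Gamma$. We also have $\xi'|\nabla\theta|^2\ge\ell|\nabla y|^2$. With (\ref{w1}) and (\ref{w2}) this gives
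\begin{equation}\label{local}
\partial_i(\xi J^i)\ge4\pi G\rho_0y+K|\nabla y|^2-\frac{3}{2\ell}\left(\frac{\mu_1}{b}+\Gamma a_1\right),
\qquad K=\frac{\mu_1\ell}{\lambda b\Gamma^2}.
\end{equation}
Outside the layer (\ref{local}) holds trivially.

\emph{Step 3: the volume terms.} Fix a time and let $\Phi_0$ be the Newtonian potential of $\rho_0$. The integral of $|\nabla\Phi_0|^2$ over all space is $8\pi GE$. By Gauss's law and the Cauchy--Schwarz inequality on each sphere, the region outside $B$ contributes at least $4\pi G^2M^2/r$. Therefore
\begin{equation}
\int_B|\nabla\Phi_0|^2\le4\pi GMh .
\end{equation}
Put $m=M^{-1}\int_B\rho_0(1-y)$, so that $0\le m\le1$. Since $1-y$ vanishes on $\partial B$, integration by parts gives
\begin{equation}
4\pi GMm=\int_B\nabla\Phi_0\cdot\nabla y\le(4\pi GMh)^{1/2}\left(\int_B|\nabla y|^2\right)^{1/2}.
\end{equation}
It follows that
\begin{equation}\label{volume}
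\frac1{4\pi r^2}\int_B\left(4\pi G\rho_0y+K|\nabla y|^2\right)\ge g_N\left(1-m+\frac{Km^2}{h}\right)\ge\frac{g_N}{1+h/K}.
\end{equation}
In the last step we used $1-m\ge(1-m)^2$ and minimized over $m$. The meaning of (\ref{volume}) is that any mass hidden below the layer requires a gradient across the layer, and this gradient also contributes to the flux.

\emph{Step 4: the boundary terms.} Let $\Xi(\theta)=\int_{\theta_1-\ell}^{\theta}\xi\mu\,d\theta$, extended by zero below the layer. By (\ref{w1}),
\begin{equation}
0\le\Xi\le\lambda\left(\tfrac12+\lambda\right)\mu_1\ell<2\mu_1\ell .
\end{equation}
The left side of (\ref{local}) is
\begin{equation}\label{split}
\partial_i(\xi J^i)=\nabla\cdot(\xi{\bf J})-\frac1b\,\partial_t^2\Xi-\partial_t\left(\frac{\xi a\dot\theta}{W}\right).
\end{equation}
We multiply by $\tau/(4\pi r^2)$, integrate over the region, and move the time derivatives onto $\tau$. There are no end terms, because $\tau$ and $\dot\tau$ vanish at $t=0$ and $t=T$. Since $\int|\dot\tau|dt=4/T$ and $\int|\ddot\tau|dt=8\pi/T^2$, the result is at most
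\begin{equation}\label{boundary}
\frac{\lambda f}{b}+\lambda^2\Gamma a_1+\frac r3\left(\frac{16\pi\mu_1\ell}{bT^2}+\frac{4\lambda^2\Gamma a_1}{T}\right).
\end{equation}
We integrate the right side of (\ref{local}) in the same way and use (\ref{volume}). Comparison with (\ref{boundary}) gives (\ref{main}), because $16\pi/3<17$ and $4\lambda^2/3<2$. This completes the proof.

{\bf The Lorentz factor}

Local tests are normally analyzed with the quasi-static form $\theta=qt+\chi({\bf x})$, where $q$ is the cosmological velocity \cite{Babichev}. More generally, let the profile move with speed $v$, so that $|\dot\theta|\le|q|+v|\nabla\theta|$. The Cauchy--Schwarz inequality then gives
\begin{equation}
\Gamma\le(1-q^2-v^2)^{-1/2},
\end{equation}
whatever the shape and steepness of the profile. A tachyon with $w_\phi=q^2-1<-1/3$ therefore has $\Gamma<2$ for $v^2\le1/12$. We keep $\Gamma$ explicit and quote numbers for $\Gamma\le2$.

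{\bf Comparison with Gravity Probe B}

The Einstein frame potentials are those of the Earth alone. Indeed, in the layer $4\pi G$ times the scalar stress is of order $\Gamma A+\Gamma a|\nabla u|+(\mu^2+|\nabla u|^2)/b$. For $\Gamma a\lesssim g_N$ these are cosmological or post-Newtonian corrections. In the opposite case $\mu\lesssim\Gamma A/g_N$, and the limit derived below holds already.

Matter sees the metric $e^{2u}\tilde g_{ij}$, whose temporal and spatial potentials are $\Phi=\Phi_0+u$ and $\Psi=\Phi_0-u$. A test gyroscope with velocity ${\bf v}$ precesses at the rate ${\bf\Omega}=-{\bf v}\times\nabla(\Phi/2+\Psi)$. This is the standard geodetic formula \cite{Will} with the two potentials kept distinct. The prediction of general relativity uses the observed orbital acceleration $g_N+f$, so
\begin{equation}
\frac{\Omega}{\Omega_{GR}}=1-\frac43\,\frac{f}{g_N+f}.
\end{equation}
Here we treat the Earth's field as spherical and steady at the height of the orbit, so that the orbital average of $\partial_ru$ can be identified with $f$.

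Gravity Probe B measured a drift of $6601.8\pm18.3$ mas/yr, against a predicted $6606.1$ mas/yr \cite{GPB}. At two standard deviations this gives
\begin{equation}
f<4.7\times10^{-3}g_N .
\end{equation}
The orbit had $r=7027$ km, so $g_N>8.0$ m/s$^2$, and the data span $T=3.0\times10^7$ s. The Earth has $E/M=4.64\times10^{-10}$ \cite{Williams}. With $GM/r=6.31\times10^{-10}$ this gives $h=2.97\times10^{-10}$.

We use $H_0=70$ km/s/Mpc, which as an acceleration is $6.8\times10^{-10}$ m/s$^2$, and we choose $\ell=0.01/H_0$. Assumption (ii) then admits all functions with slopes up to $10H_0$, including both best fits of Sec.~2. We consider couplings up to $\mu_1=100H_0$, for which (\ref{remainder}) gives ${\cal R}<10^{-7}(\Gamma a_1+g_N)$. With (\ref{dictionary}), the inequality (\ref{main}) implies
\begin{equation}
\frac{\mu_a}{\mu_1}+\eta\ge\frac{\mu_1}{\mu_1+\mu_b},
\end{equation}
where
\begin{equation}
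\mu_a=1.6\times10^{-10}\,\Omega_V\Gamma H_0,\qquad
\mu_b=3.3\times10^{-8}\,b\Gamma^2H_0,\qquad
\eta=\frac{5.2\times10^{-3}}{b}.
\end{equation}
This is the quadratic inequality $(1-\eta)\mu_1^2\le(\mu_a+\eta\mu_b)\mu_1+\mu_a\mu_b$, so
\begin{equation}
\mu_1\le\sqrt{\frac{\mu_a\mu_b}{1-\eta}}+\frac{\mu_a+\eta\mu_b}{1-\eta}.
\end{equation}
We divide by $|\kappa|\ge1/2$ and use $\sqrt b/|\kappa|=2/\sqrt3$ and $\eta<0.016$. For all three values of $k$ the result is
\begin{equation}\label{limit}
\frac1{H_0}\left|\frac{F'}{F}\right|\le2.7\times10^{-9}\,\Omega_V^{1/2}\Gamma^{3/2}+3.5\times10^{-10}\left(\Omega_V\Gamma+\Gamma^2\right),
\end{equation}
with $F'/F$ and $\Omega_V$ evaluated near the Earth. In particular,
\begin{equation}\label{headline}
\left|\frac{F'}{F}\right|<10^{-8}H_0\qquad\mbox{for}\quad\Omega_V\le1,\quad\Gamma\le2 .
\end{equation}
The limit depends only weakly on the treatment of the data. Allowing a ten times larger $f$ weakens (\ref{headline}) by less than a factor of three.

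\begin{table}[ht]
\caption{The present coupling. The Cassini and lunar entries are for $k=0,1$, and are three times smaller for $k=-1$. The last two entries assume $\Omega_V\le1$.}
\centering
\begin{tabular}{l c}
\hline
Method & $|F'/F|/H_0$\\
\hline
Supernova best fit, power law \cite{FSS} & $3.8$\\
Supernova best fit, exponential \cite{FSS} & $0.25$\\
Cassini, linearized theory \cite{Devi,Cassini} & $<7\times10^{-3}$\\
Lunar laser ranging \cite{LLR} & $<3.4\times10^{-4}/|\dot\phi|$\\
Eq.~(\ref{limit}), $\Gamma\le2$ & $<1\times10^{-8}$\\
Eq.~(\ref{limit}), $\Gamma\le1.25$ & $<5\times10^{-9}$\\
\hline
\end{tabular}
\label{table}
\end{table}

Table~\ref{table} compares the limits at two standard deviations. The Cassini entry follows from (\ref{linear}), with $\gamma-1=-2f/(g_N+f)=(2.1\pm2.3)\times10^{-5}$ and a tachyon density fraction of $0.7$. The lunar entry follows from $\dot G/G=2\dot u=(-5.0\pm9.6)\times10^{-15}$ yr$^{-1}$.

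There is limited room to go further near the Earth. If $a\ge\sqrt2g_N$, then (\ref{sphere}) gives $\chi'\le1$ and hence $f\le\mu$, which is unobservable. This holds throughout the Earth when $\mu<6\times10^{-11}\Omega_VH_0$. For DE values of $\Omega_V$, the limit (\ref{headline}) is about two orders of magnitude above this floor.

\section{Cosmological parameters}

{\bf The local and the cosmological field}

Equation (\ref{limit}) concerns the local value $\phi_1$. Its distance from the cosmological value $\phi_0$ is limited by the square root in the action.

\emph{Let $\phi$ be $C^1$, with $g^{ij}\partial_i\phi\,\partial_j\phi>-1$, and let it equal a constant $\phi_{in}$ on a Cauchy surface. Then, at any later event $p$, $|\phi(p)-\phi_{in}|$ is at most the longest proper time from that surface to $p$.}

To prove this, consider at each point the future timelike vectors $X$ with $|X^i\partial_i\phi|<|X|$, where $|X|=(-X^iX_i)^{1/2}$. Such vectors exist. If the gradient of $\phi$ is timelike, take $X$ parallel to it. If it is spacelike or zero, take $X$ orthogonal to it. If it is null, take $X$ with a large boost along it. The condition is open, and the set is convex because $|X+Y|\ge|X|+|Y|$. A partition of unity therefore gives a smooth field of such vectors. Its integral curve through $p$ meets the Cauchy surface, and along this curve $\phi$ changes by less than the elapsed proper time. This proves the statement.

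For a regular field that was uniform in the early universe, we conclude that $|\phi_1-\phi_0|\le2t_0$, where $t_0$ is the age of the universe. For exponential functions $F'/F=\alpha$ everywhere, and
\begin{equation}
\Omega_V(\phi_1)\le\Omega_V(\phi_0)\,e^{2|\beta-\alpha|t_0}.
\end{equation}
Inserting this in (\ref{limit}) gives a limit that needs no model of the Sun or the Galaxy. For example, $\Omega_V(\phi_0)\le1$, $|\beta-\alpha|t_0\le1.5$ and $\Gamma\le2$ imply
\begin{equation}\label{alphalimit}
|\alpha|<5\times10^{-8}H_0 .
\end{equation}

The actual displacement should be much smaller. We can estimate it in the usual way, by treating the Sun and the Galaxy as nested spherical sources. Equation (\ref{sphere}) gives $\chi'=ba(g_N-as)/A\le bg_N^2/(4As)$, and $s\ge1/\sqrt2$ when $\chi'\ge1$. Hence, for every value of the coupling,
\begin{equation}
\chi'\le\max\left\{1,\frac{bg_N^2}{2\sqrt2A}\right\}.
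\end{equation}
Integrating outwards from the Earth's orbit with $A\simeq H_0^2$ gives at most about $0.01b/H_0$ for the Sun. The Galaxy, with $g_N\lesssim H_0$ over about 1 Mpc, adds less than $10^{-3}/H_0$. In this approximation the local and cosmological coefficients nearly coincide, and (\ref{headline}) applies to the present cosmological coupling for general $F$ and $V$.

The same speed limit explains why we did not use static solutions for denser bodies. A static profile with $g_N\gg a$ displaces $u$ by about $b$ times the Newtonian potential. For exponential $F$, the displacement available is at most $2|\kappa\alpha|t_0$. Near the limit (\ref{headline}) this is far too small for the Sun or for a compact star. The inequality (\ref{main}) involves only a displacement $\ell\simeq0.01t_0$ of the field.

{\bf The EoS parameter}

Consider a flat Friedmann universe in the Einstein frame. The dust density is $\rho_{m0}(1+z)^3e^{u-u_0}$, and the scalar sector of (\ref{einstein}) has
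\begin{equation}
\rho_s+p_s=\frac{\dot u^2}{4\pi Gb}+\frac{U\dot\theta^2}{W}\ge0 .
\end{equation}
The DE density inferred from the expansion is $\rho_{DE}=3H^2/(8\pi G)-\rho_{m0}(1+z)^3$. Its EoS parameter is defined by $d\rho_{DE}/d\ln(1+z)=3(1+w_{DE})\rho_{DE}$. The equation for $\dot H$ then gives
\begin{eqnarray}\label{eos}
(1+w_{DE})\rho_{DE}&=&\rho_s+p_s+\rho_{m0}(1+z)^3\left(e^{u-u_0}-1\right)\nonumber\\
&\ge&-|u-u_0|\,\rho_{m0}(1+z)^3 .
\end{eqnarray}

For exponential $F$, the condition $|\dot\phi|<1$ gives $|u-u_0|\le|\kappa\alpha|t_0$ over the whole past. With $H_0t_0\le1$, even the weaker limit (\ref{alphalimit}) makes this smaller than $7.5\times10^{-8}$. Equation (\ref{eos}) then shows that, for $z\le2$, $\rho_{DE}$ cannot fall appreciably below its present value. For $\Omega_{m0}=0.3$ we have $\rho_{m0}(1+z)^3<12\rho_{DE}$ in this range, so
\begin{equation}
w_{DE}>-1-10^{-6}\qquad(0\le z\le2).
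\end{equation}

The observed $1+z$ and $H$ differ from their Einstein frame values by the factors $e^{u_0-u}$ and $e^{-u}(1+\dot u/H)$. These equal one to a few parts in $10^7$, so distance measurements cannot reveal a phantom epoch in this model. For power law functions the same reasoning applies while $\phi\ge\phi_0/2$, since $|F'/F|$ is then at most twice its present value.

\section{Summary and remarks}

We have derived the lower bound (\ref{main}) on the fifth force in scalar tensor theory with tachyonic potential. It holds for general slowly varying $F$ and $V$, and it retains the nonlinearity and time dependence of the scalar equation. With Gravity Probe B it gives the limit (\ref{limit}), which is $|F'/F|<10^{-8}H_0$ for quasi-static DE. Both supernova best fits of Ref.~\cite{FSS} exceed this by more than seven orders of magnitude. The exponential couplings that survive are too weak to produce an observable phantom epoch.

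The inequality (\ref{main}) holds for any $\Gamma$, but the numerical limits assume $\Gamma\le2$ and assumption (iii) near the Earth. These conditions are weaker than the customary quasi-static spherical ansatz. We have not derived them from cosmological initial data, and a field held very close to its limiting speed around the Earth is constrained only through the $\Gamma$ dependence of (\ref{limit}). The exponential best fit would require $\Gamma>2\times10^4$.

Three kinds of model lie outside the argument. One is a field that sits today at or very near an extremum of $F$, as in the canonical model of Ref.~\cite{Argudo}, since it violates assumption (ii). Another is the coupling $k=1/2$, for which dust does not source the field \cite{Minazzoli}. The third is a tachyon coupled only to dark matter \cite{Abdalla}.

\end{document}
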